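\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bdim}{\operatorname{bdim}}

\begin{document}

\title[PLANAR POSETS AND THE COMPLEXITY OF DIMENSION]{Dimension is NP-Hard for\\ Planar Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1982, Yannakakis proved that it is NP-complete to decide whether a poset has
dimension at most~$3$. Planar posets are better behaved than general ones:
their dimension is controlled by their standard examples, and it can be
approximated within a constant factor. Whether it can be computed exactly in
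polynomial time has remained open.

Here we show that deciding whether a planar poset has dimension at most~$3$ is
NP-complete, even for posets of height~$2$. This answers questions of Felsner,
Musta\c{t}\u{a} and Pergel and of Blake, Hodor, Micek, Seweryn and Trotter, and
the same result follows for Boolean dimension. By a second construction, we
show that for every fixed $d\ge4$, deciding whether the dimension is at
most~$d$ is NP-complete for posets of height at most~$4$ whose cover graphs
have bounded path-width.
\end{abstract}

\maketitle

\section{Notation, Terminology and Background}

All posets in this paper are finite. A linear extension $L$ of a poset $P$
\emph{reverses} an incomparable pair $(x,y)$ when $x>y$ in $L$. A
\emph{realizer} is a non-empty family of linear extensions which together
reverse all incomparable pairs, and the \emph{dimension} $\dim(P)$, introduced
by Dushnik and Miller~\cite{DM}, is the least size of a realizer. The
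\emph{height} of $P$ is the largest size of a chain. The \emph{cover graph} of
$P$ joins $x$ and $y$ when $x<y$ and no element lies strictly between them.

For $k\ge2$, the \emph{standard example} $S_k$ has minimal elements
$x_1,\dots,x_k$ and maximal elements $y_1,\dots,y_k$, with $x_i<y_j$ exactly
when $i\ne j$. A linear extension reverses at most one of the \emph{diagonal
pairs} $(x_i,y_i)$, and $\dim(S_k)=k$.

The complexity of dimension was on the list of open problems of Garey and
Johnson~\cite{GJ}. Posets of dimension at most~$2$ can be recognized in
polynomial time. Yannakakis~\cite{Yan} proved that deciding whether
$\dim(P)\le d$ is NP-complete for each $d\ge3$, and that for $d\ge4$ this is
already so in height~$2$. The case of height~$2$ and $d=3$ was shown to be
NP-complete more than thirty years later, by Felsner, Musta\c{t}\u{a} and
Pergel~\cite{FMP}.

Much of the recent work on dimension concerns posets with sparse cover graphs,
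and in particular the planar case and the case of bounded tree-width. We show
that dimension is hard to compute in both. We discuss our results under three
headings.

\subsection{Planar Posets}

A poset is \emph{planar} if its cover graph can be drawn without crossings so
that every edge rises monotonically from its smaller end to its larger end.
Kelly~\cite{Kel} constructed planar posets containing arbitrarily large
standard examples. Blake, Hodor, Micek, Seweryn and Trotter~\cite{PD1,PD2}
proved that standard examples are the only cause of large dimension in this
class. In~\cite{PD2}, they give a polynomial-time algorithm which takes a
planar diagram of $P$ and finds a realizer of size at most $96\dim(P)+672$, and
they record as open the question of whether computing the dimension of a
planar poset is NP-hard.

In height~$2$ much more is known. A poset of height~$2$ is planar if and only
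if its cover graph is planar~\cite{DLR}, and then its dimension is at
most~$4$~\cite{FLT}. By Schnyder's theorem~\cite{Sch}, the bound drops to~$3$
for the incidence posets of planar graphs. Felsner, Musta\c{t}\u{a} and
Pergel~\cite[Section~5]{FMP} asked whether it is hard to tell $3$ from $4$ for
planar posets of height~$2$. Our principal result answers both questions.

\begin{theorem}\label{thm:planar}
It is NP-complete to decide whether a planar poset has dimension at most~$3$.
This remains true for planar posets of height~$2$ in which every element is
comparable with at most $6$ others.
\end{theorem}

The values $3$ for the dimension and $2$ for the height are the least possible.
It also follows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time
algorithm approximates the dimension of planar posets within a factor less than
$4/3$.

The reduction in~\cite{FMP} also starts from a planar satisfiability problem.
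It stores a truth value in the left-to-right order of two parallel paths, and
its gadgets have crossings. We store a truth value in the direction of a single
path, where each edge is directed by a majority vote of the three linear
extensions. The starting point is Schnyder's observation~\cite{Sch} that, in a
$3$-dimensional representation of a graph, this vote gives each vertex at most
three outgoing edges. Encoding formulas by orientations with degree constraints
is familiar from the constraint logic of Hearn and Demaine~\cite{HD}. The new
ingredient is the replacement of a vertex by two twin points. Twins let us
lower the bound of three to one, and they let a single edge count against two
points at once.

\subsection{Boolean Dimension and Local Dimension}

Two variants of dimension have been studied for planar posets. Bosek, Grytczuk
and Trotter~\cite{BGT} discuss both, and prove that local dimension is
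unbounded in this class. The other variant, the \emph{Boolean dimension}
$\bdim(P)$, is the least positive number of linear orders on the ground set of
$P$ such that, for distinct $x$ and $y$, the truth of $x<y$ in $P$ depends only
on which of these orders place $x$ before~$y$. Trotter and Walczak~\cite{TW}
proved that $\bdim(P)\le3$ if and only if $\dim(P)\le3$. So
Theorem~\ref{thm:planar} has the following consequence.

\begin{corollary}
It is NP-complete to decide whether a planar poset of height~$2$ has Boolean
dimension at most~$3$.
\end{corollary}

Our methods do not determine the complexity of local dimension for planar
posets.

\subsection{Structural Graph Theory}

Joret, Micek, Milans, Trotter, Walczak and Wang~\cite{JMMTWW} bounded the
dimension of a poset in terms of its height and the tree-width of its cover
graph. Joret, Micek, Pilipczuk and Walczak~\cite{JMPW} showed that the height
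can be replaced by the size of the largest standard example. Since so many
problems are tractable on graphs of bounded tree-width, one might expect an
exact algorithm in this setting, at least when the height and the dimension are
bounded too. To our knowledge, no hardness result was known. We will prove:

\begin{theorem}\label{thm:pw}
There is a constant $c$ such that for every $d\ge4$, it is NP-complete to
decide whether $\dim(P)\le d$, even when $P$ has height at most~$4$ and its
cover graph has path-width at most $cd$.
\end{theorem}

In particular, computing dimension is NP-hard for posets whose cover graphs
have tree-width bounded by an absolute constant. We leave open the case $d=3$
for bounded tree-width, as well as the case of a fixed $d\ge4$ for planar
posets.

Theorem~\ref{thm:planar} is proved in Sections~\ref{sec:con}
and~\ref{sec:dim}. The proof of Theorem~\ref{thm:pw}, in Section~\ref{sec:pw},
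can be read independently.

\section{Our Construction}\label{sec:con}

The \emph{incidence graph} of a formula in conjunctive normal form joins each
variable to the clauses in which it occurs. Call the formula \emph{admissible}
if this graph is planar, every clause has two or three literals, on distinct
variables, and every variable occurs exactly twice positively and once
negatively. We use the following result of Dahlhaus, Johnson, Papadimitriou,
Seymour and Yannakakis~\cite{DJPSY}.

\begin{theorem}\label{thm:sat}
Satisfiability is NP-complete for admissible formulas.
\end{theorem}

Fix an admissible formula $\Phi$ whose incidence graph $\Gamma$ has $n$
vertices. Let $N=Cn^2+1$, where $C$ is the absolute constant of
Lemma~\ref{lem:grid} below.

We first form a graph $G$. Replace each edge of $\Gamma$ by a path with $N$
edges, called a \emph{wire}. A wire is \emph{positive} or \emph{negative}
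according to the sign of the corresponding occurrence. To \emph{attach a
triangle} at a vertex is to add two new vertices, adjacent to it and to each
other. Attach two triangles at each variable, and $4-k$ triangles at each
clause with $k$ literals. The vertices of $G$ that are neither variables nor
clauses have degree~$2$, and we call them \emph{relays}.

Next we define a hypergraph $H(\Phi)$, whose vertices we call \emph{points}.
\begin{enumerate}
\item Each vertex $v$ of $G$ has its own set $X_v$ of points. For a clause,
$X_v=\{x_v\}$. For a variable or a relay, $X_v=\{x_v,y_v\}$.
\item Each edge $uv$ of $G$ gives the hyperedge $X_u\cup X_v$, with one
exception. If $vs$ and $vs'$ are the first edges of the two positive wires at a
variable $v$, then they give the hyperedges $\{x_v\}\cup X_s$ and
$\{y_v\}\cup X_{s'}$.
\item Each relay $r$ has two further points, called its \emph{pins}. Each pin
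$z$ of $r$ gives the three hyperedges $\{x_r,z\}$, $\{y_r,z\}$ and
$\{x_r,y_r,z\}$.
\end{enumerate}
Finally, $P(\Phi)$ is the poset of height~$2$ whose minimal elements are the
points and whose maximal elements are the hyperedges, with $p<e$ exactly when
$p\in e$. It can be constructed in polynomial time. Every hyperedge has at most
$4$ points, and every point is in at most $6$ hyperedges.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=0.95,
 pt/.style={circle,draw,fill=black,inner sep=0pt,minimum size=1.8mm},
 he/.style={circle,draw,fill=white,inner sep=0pt,minimum size=2.2mm}]
\node[pt,label=above:$x_r$] (x) at (0,1.5) {};
\node[pt,label=below:$y_r$] (y) at (0,-1.5) {};
\node[he,label=left:$e$] (e) at (-2.4,0) {};
\node[he,label=right:$e'$] (f) at (2.4,0) {};
\draw (x)--(e)--(y)--(f)--(x);
\foreach \s in {-1,1}{
 \node[he] (t) at (\s*1.5,0) {};
 \node[pt] (z) at (\s*0.55,0) {};
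 \node[he] (a) at (\s*0.4,0.6) {};
 \node[he] (b) at (\s*0.4,-0.6) {};
 \draw (x)--(t)--(y)--(b)--(z)--(a)--(x);
 \draw (t)--(z);}
\begin{scope}[xshift=7.2cm]
\node[pt,label=above:$x_v$] (X) at (0,1.5) {};
\node[pt,label=below:$y_v$] (Y) at (0,-1.5) {};
\node[he,label=above:$e_0$] (E) at (-2.3,0) {};
\node[he] (U) at (-2.3,1.5) {};
\node[he] (D) at (-2.3,-1.5) {};
\draw (U)--(X)--(E)--(Y)--(D);
\draw[line width=0.8mm] (U)--(-3.2,1.5) (E)--(-3.2,0) (D)--(-3.2,-1.5);
\foreach \s in {-1,1}{
 \node[he] (A) at (\s*0.3,0) {};
 \node[he] (B) at (\s*0.9,0) {};
 \node[he] (F) at (\s*1.5,0) {};
 \draw (X)--(A)--(Y)--(F)--(X);
 \draw[line width=0.8mm] (A)--(B)--(F);}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The cover graph at a relay (left) and at a variable (right). Points
are black and hyperedges are white. Each thick line stands for a relay.}
\label{fig:gadgets}
\end{figure}

\begin{proposition}\label{pro:planar}
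The poset $P(\Phi)$ is planar.
\end{proposition}

\begin{proof}
Since the height is $2$, it suffices by~\cite{DLR} to show that the cover graph
is planar. Let $r$ be a relay, and let $e,e'$ be the hyperedges given by its two
edges in $G$. The pins of $r$ and their hyperedges can be drawn inside the
$4$-cycle $e,x_r,e',y_r$, as in Figure~\ref{fig:gadgets}. This part meets the
rest of the cover graph only in $e$ and $e'$, so we may treat it as a single
edge $ee'$.

After this, the wires become paths, and the triangles at a clause $v$ become
pendant cycles at $x_v$. The part belonging to a variable $v$ and its triangles
is drawn on the right of the figure. The three wires leave it at $x_v$, $e_0$
and $y_v$, all on its outer face. This drawing or its mirror image can be
substituted for $v$ in a plane drawing of $\Gamma$.
\end{proof}

\section{The Dimension of the Posets \texorpdfstring{$P(\Phi)$}{P(Phi)}}
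\label{sec:dim}

In this section, we show that $\dim(P(\Phi))\le3$ if and only if $\Phi$ is
satisfiable. Following Schnyder~\cite{Sch}, we work with linear orders on the
points alone.

Let $<_1,<_2,<_3$ be linear orders on the points of a hypergraph. A point
\emph{clears} a set $X$ \emph{in order $i$} if it is above every point of $X$
in that order, and it \emph{clears} $X$ if it does so in at least one order.
The three orders are a \emph{representation} if every hyperedge is cleared by
every point outside it. We regard a graph as a hypergraph whose hyperedges have
size~$2$.

\begin{proposition}\label{pro:rep}
We have $\dim(P(\Phi))\le3$ if and only if $H(\Phi)$ has a representation.
\end{proposition}

\begin{proof}
Restricting a realizer to the points gives a representation. Conversely, take a
representation. In each order, insert every hyperedge immediately above its top
point. Among hyperedges with the same top point, put smaller hyperedges higher.
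This gives three linear extensions, and we check that they reverse all
incomparable pairs.

A pair $(p,e)$ with $p\notin e$ is reversed by definition. Every point $q$ is
the only common point of some two hyperedges. So any other point $p$ clears a
hyperedge containing $q$, and $(p,q)$ is reversed. It follows that $(e,q)$ is
reversed when $q\notin e$. Finally, let $e$ and $f$ be distinct hyperedges. If
some $p\in e$ is not in $f$, then reversing $(p,f)$ reverses $(e,f)$.
Otherwise, $f=X_r\cup\{z\}$ for a pin $z\in e$. Since $z$ clears the other
hyperedges containing $X_r$, it is the top point of both $e$ and $f$ in some
order. There, $e$ is above~$f$.
\end{proof}

For disjoint non-empty sets $X$ and $Y$ of points, write $X\to Y$ if the top
point of $X\cup Y$ belongs to $X$ in at least two of the three orders. Exactly
one of $X\to Y$ and $Y\to X$ holds. The next lemma is the version for sets of
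Schnyder's bound on out-degrees.

\begin{lemma}\label{lem:four}
In a representation, let $X,Y_1,\dots,Y_4$ be pairwise disjoint non-empty sets
of points. Suppose there are hyperedges $e_1,\dots,e_4$ with
$X\cup Y_j\subseteq e_j$, and with $Y_j\cap e_k=\emptyset$ for $j\ne k$. Then
$Y_j\to X$ for some $j$.
\end{lemma}

\begin{proof}
Suppose $X\to Y_j$ for all $j$, and choose $q_j\in Y_j$. Then $q_j$ clears $X$
in at most one order. For $k\ne j$, it clears $e_k\supseteq X$. Hence it clears
all three of these hyperedges in the same order, and in that order it is the
highest of $q_1,\dots,q_4$. This cannot hold for all four points, as there are
only three orders.
\end{proof}

We also need two lemmas for building representations. For points $p$ and $q$,
write $p\to_i q$ if $q$ is above $p$ in order $i$ and below $p$ in the other two
orders. A representation of an oriented graph is \emph{faithful} if every arc
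$pq$ satisfies $p\to_i q$ for some $i$, which we call the \emph{color} of the
arc.

\begin{lemma}\label{lem:grid}
There is a positive integer $C$ with the following property. Let $\Gamma$ be a
planar graph with $n$ vertices and maximum degree at most~$3$. Orient its edges
arbitrarily, and replace each by a directed path with any prescribed number, at
least $Cn^2$, of arcs. Then the resulting oriented graph has a faithful
representation in which the arcs at each vertex of $\Gamma$ have distinct
colors.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice generated by
\[
d_1=(2,-1,-1),\qquad d_2=(-1,2,-1),\qquad d_3=(-1,-1,2).
\]
The coordinates of a point of $\Lambda$ sum to $0$ and are congruent
modulo~$3$. The arcs from $p$ to $p+d_i$ make $\Lambda$ a triangular grid in a
plane, and every face of this grid is a directed triangle.

Order $\Lambda$ by each of the three coordinates, breaking ties arbitrarily. We
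claim that this is a faithful representation. Clearly $p\to_i p+d_i$. By
symmetry, it remains to consider the arc from $0$ to $d_1$. A point $(a,b,c)$
which does not clear it has $a\le2$ and $b,c\le0$. Then $b+c\ge-2$ and
$b\equiv c\pmod 3$, so $b=c\in\{0,-1\}$ and the point is $0$ or $d_1$. This
proves the claim.

Next we find a subdivision of the oriented graph $\Gamma$ in $\Lambda$. A planar
graph with $n$ vertices and maximum degree at most $4$ has a plane drawing in a
square grid of area $O(n^2)$, with vertices at grid points and edges along grid
lines~\cite{Val}. Take such a drawing of $\Gamma$, using $d_1$ and $d_2$ as the
unit steps. At each vertex, assign distinct colors to the incident edge ends. To
an end of color $i$, associate the ray in direction $d_i$ if the edge leaves the
vertex, and the ray in direction $-d_i$ if it enters. Interchanging two colors
reflects these rays, so we may assume that their cyclic order agrees with the
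drawing. Redraw the edges within a small disk around each vertex so that they
start along their rays.

Only finitely many local pictures are needed for this. So there is an absolute
constant $\delta>0$ such that each edge consists of two straight end segments
and a middle part, which is at distance at least $\delta$ from all vertices and
all other edges. Dilate the drawing by a sufficiently large absolute integer.
The end segments run along arcs of $\Lambda$, in the correct direction. The
faces of $\Lambda$ which meet the middle part of an edge form a strongly
connected subgraph. This subgraph avoids the vertices of $\Gamma$, and it avoids
the end segments and the corresponding subgraphs of all other edges. We can
therefore replace the edges by internally disjoint directed paths in $\Lambda$,
each with $O(n^2)$ arcs, whose first and last arcs have the assigned colors.
Choose $C$ so that these paths have at most $Cn^2$ arcs, and discard the rest
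of~$\Lambda$.

It remains to lengthen the paths. To subdivide an arc $p\to_i q$, insert a new
point $s$ immediately below the higher of $p$ and $q$, in each order. Then
$p\to_i s\to_i q$. Every point which cleared $\{p,q\}$ clears $\{p,s\}$ and
$\{s,q\}$. Also, $q$ clears $\{p,s\}$ and $p$ clears $\{s,q\}$. Any other edge
is cleared by $p$ or $q$ in some order, and $s$ clears it in that order. So we
again have a faithful representation, and we can repeat.
\end{proof}

Say that $i\in\{1,2,3\}$ is \emph{free} at a point $p$ if every other point
sharing a hyperedge with $p$ is above $p$ in some order different from $i$. In a
faithful representation, $i$ is free at $p$ unless an arc of color $i$
leaves~$p$.

\begin{lemma}\label{lem:triangle}
Let $\{i,j,k\}=\{1,2,3\}$. In a representation of a hypergraph, let $p$ be a
point which lies in some hyperedge and at which $i$ is free. Add new points
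$p',p''$ and hyperedges $\{p,p'\}$, $\{p',p''\}$ and $\{p'',p\}$. Then the
representation extends to the new hypergraph, with
$p\to_i p'\to_j p''\to_k p$.
\end{lemma}

\begin{proof}
Among the points of the hyperedges containing $p$, let $m$ be the highest in
order $i$; possibly $m=p$. Insert the new points so that each of the triples
\[
m<_i p''<_i p',\qquad p'<_j p<_j p'',\qquad p''<_k p'<_k p
\]
is consecutive in its order. The stated arrows hold, and each of $p,p',p''$
clears the other two.

The new points clear the old hyperedges containing $p$ in order $i$. They clear
any other old hyperedge in the same order as $p$ does. Finally, suppose that an
old point $q\ne p$ does not clear $\{p,p',p''\}$. Then $q\le_i m$, $q<_j p$ and
$q<_k p$. Take an old hyperedge $e$ containing $p$ and $m$. Since $q$ does not
clear $e$, we have $q\in e$. This contradicts the assumption that $i$ is free
at~$p$.
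\end{proof}

Together with Theorem~\ref{thm:sat} and Proposition~\ref{pro:planar}, the next
result proves Theorem~\ref{thm:planar}. Membership in NP is clear, since a
realizer is a certificate.

\begin{theorem}
An admissible formula $\Phi$ is satisfiable if and only if
$\dim(P(\Phi))\le3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:rep}, it suffices to prove the following two claims.

\begin{claim}
If $H(\Phi)$ has a representation, then $\Phi$ is satisfiable.
\end{claim}

Let $v$ be a variable, with $s$ and $s'$ as in item~(2) of the construction.
Declare $v$ true if $\{x_v\}\to X_s$ or $\{y_v\}\to X_{s'}$, and false
otherwise. Put $\hat v=x_v$ if $\{x_v\}\to X_s$, and put $\hat v=y_v$ otherwise.

We orient each edge of $G$ by applying the relation $\to$ to two sets, one for
each end. For a relay or a clause $u$, the set is $X_u$. For a variable $v$, it
is $\{x_v\}$ on the edge $vs$, it is $\{y_v\}$ on the edge $vs'$, and it is
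$\{\hat v\}$ on the other five edges at $v$. In all cases, both sets lie in the
hyperedge given by the edge.

Let $z$ be a pin of a relay $r$. Then $x_r$ clears $\{y_r,z\}$ in one order, and
$y_r$ clears $\{x_r,z\}$ in a different order. So $X_r\to\{z\}$. Apply
Lemma~\ref{lem:four} with $X=X_r$, using the two hyperedges $X_r\cup\{z\}$ and
the hyperedges given by the two edges of $G$ at $r$. We conclude that \emph{at
most one edge leaves each relay}. In particular, every attached triangle has an
edge leaving the vertex at which it is attached.

Now consider a clause $u$ with $k$ literals. Its triangles supply $4-k$ edges
leaving $u$. By Lemma~\ref{lem:four}, one of its $k$ wires has an edge entering
$u$. Since at most one edge leaves each relay, this entire wire is directed from
its variable $v$ to $u$.

If the wire is positive, then $v$ is true by definition. Suppose that the wire
is negative and that $v$ is true. Then four edges leave $v$ for which the set at
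$v$ is $\{\hat v\}$: one on the negative wire, one on a positive wire, and one
in each triangle. This contradicts Lemma~\ref{lem:four}. So in both cases the
clause is satisfied, which proves the claim.

\begin{claim}
If $\Phi$ is satisfiable, then $H(\Phi)$ has a representation.
\end{claim}

To \emph{double} a point is to replace it by two points which take its place
consecutively in each order, and which both take its place in each hyperedge.
Doubling preserves representations, however the two new points are ordered. We
also note that when we introduce a subset of an existing hyperedge as a new
hyperedge, we need only check that it is cleared by the omitted points.

Fix a satisfying assignment. We build the representation in four steps.

\smallskip\noindent\emph{Step 1: Wires.}
Orient an edge of $\Gamma$ from the variable to the clause if the corresponding
literal is true, and from the clause to the variable otherwise. Apply
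Lemma~\ref{lem:grid} with the following lengths. At a false variable $v$, all
three paths have $N$ arcs. At a true variable $v$, the two positive paths have
$N-1$ arcs and the negative path has $N+1$ arcs. In this case we rename the
vertex of degree~$3$ as $w_v$, and we give the name $v$ to its neighbor on the
negative path. Thus there is an arc from $v$ to $w_v$.

\smallskip\noindent\emph{Step 2: Triangles.}
Exactly one arc leaves each variable $v$, so two colors are free at $v$. At most
$k-1$ arcs leave a clause with $k$ literals, so at least $4-k$ colors are free
there. Use Lemma~\ref{lem:triangle} to attach all the required triangles. The
representation remains faithful, and each vertex of degree~$2$ has one entering
and one leaving arc.

\smallskip\noindent\emph{Step 3: Variables.}
We treat the variables one at a time. By symmetry, we may renumber the three
orders each time.

Suppose that $v$ is false, and let $s,s'$ be its neighbors on the positive
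wires. Their arcs have distinct colors, so we may assume that $s\to_2 v$ and
$s'\to_1 v$. Double $v$ into $x=x_v$ and $y=y_v$, with $y<_1x$ and $x<_2y$. Then
$y$ clears $\{x,s\}$ in order~$2$, and $x$ clears $\{y,s'\}$ in order~$1$. So we
may replace $\{x,y,s\}$ and $\{x,y,s'\}$ by $\{x,s\}$ and $\{y,s'\}$.

Suppose that $v$ is true. Write $w=w_v$, and let $t,t'$ be the other two
neighbors of $w$. We may assume that $v\to_3w$, $w\to_1t$ and $w\to_2t'$. Since
$t$ and $t'$ clear $\{v,w\}$, we have $v<_1t$ and $v<_2t'$. Again double $v$ into
$x=x_v$ and $y=y_v$, with $y<_1x$ and $x<_2y$. Double $w$ into $s$ and $s'$. Then
move $s$ up in order~$1$, and move $s'$ up in order~$2$, in each case to the
position between $x$ and $y$. We obtain
\begin{align*}
t'&<_1s'<_1y<_1s<_1x<_1t,\\
t&<_2s<_2x<_2s'<_2y<_2t'.
\end{align*}
Replace the three hyperedges which contained $w$ by
\[
\{x,s\},\qquad\{s,t\},\qquad\{y,s'\},\qquad\{s',t'\}.
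\]
The two displayed orders show that each of these is cleared by the other four of
the six points. Every further point cleared $\{v,w\}$, $\{w,t\}$ and $\{w,t'\}$.
It therefore clears the new hyperedges, because $s$ is still below $x$ and $t$ in
order~$1$, and $s'$ is still below $y$ and $t'$ in order~$2$. All remaining
hyperedges were cleared by $w$, so they are cleared by $s$ and $s'$, which have
only moved up. Thus we again have a representation.

\smallskip\noindent\emph{Step 4: Relays.}
Every wire now has $N$ edges, and each relay $r$ of $G$ is a single point lying
in two hyperedges. In one of them, all other points are above $r$ in two orders.
In the other, all other points $q$ satisfy $r\to_k q$, for one value of $k$. This
was so after Step~2, and Step~3 preserves it. For the new relays, note that
$x\to_3s\to_1t$ and $y\to_3s'\to_2t'$.

So the two colors $i,j$ different from $k$ are free at $r$. Apply
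Lemma~\ref{lem:triangle} once for each of them, discarding $p''$ and its
hyperedges each time. This adds pins $z,z'$ and hyperedges $\{r,z\}$ and
$\{r,z'\}$, with $r\to_i z$ and $r\to_j z'$.

When all pins have been added, double each relay $r$ into $x_r$ and $y_r$, with
$x_r$ above $y_r$ in orders $i$ and $j$, and $y_r$ above $x_r$ in order $k$. Then
$y_r$ clears $\{x_r,z\}$ and $\{x_r,z'\}$ in order $k$, while $x_r$ clears
$\{y_r,z\}$ in order $j$ and $\{y_r,z'\}$ in order $i$. So these four hyperedges
may be added. The result is a representation of $H(\Phi)$.
\end{proof}

\section{Posets with Cover Graphs of Bounded Path-Width}\label{sec:pw}

In this section, we prove Theorem~\ref{thm:pw}. The cover graph will consist of
long, thin pieces, attached to a bounded number of common vertices. Standard
examples will occupy all but two of the linear extensions, and these two will be
forced to interleave the pieces.

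We reduce from the following problem, proved NP-complete by R\"aih\"a and
Ukkonen~\cite{RU}: given non-empty words over $\{0,1\}$ and a positive integer
$K$, is there a word of length $K$ which has each of them as a subsequence? We
may assume that $K$ is at most the total length of the words.

We first restate this as an ordering problem. Let $T$ consist of elements
$g_0,g_1,\dots,g_{2K+1}$, together with three elements
$\ell_\lambda,m_\lambda,r_\lambda$ for each position $\lambda$ in each word. The
pairs $\{g_{2j-1},g_{2j}\}$ are the $K$ \emph{slots}, and the pairs
$\{g_{2j},g_{2j+1}\}$ are the \emph{gaps}. The sequence
$g_0,g_1,\dots,g_{2K+1}$ is a \emph{list}. Each word gives one more list, which
starts with $g_0$, runs through the triples $\ell_\lambda,m_\lambda,r_\lambda$
of its positions from left to right, and ends with $g_{2K+1}$.

A \emph{rule} is a pair $(A,B)$, where $A\subseteq T$ and $B$ is a family of
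$2$-element subsets of $T\setminus A$. A linear order on $T$ \emph{obeys} the
rule if no element of $A$ lies between the two elements of a member of $B$. For
every three consecutive terms $p,q,r$ of a list, we take the two \emph{small}
rules $(\{p\},\{\{q,r\}\})$ and $(\{r\},\{\{p,q\}\})$. We also take three
\emph{large} rules:
\begin{enumerate}
\item $A$ consists of all $m_\lambda$, and $B$ consists of the gaps.
\item $A$ consists of all $\ell_\lambda$ and $r_\lambda$, and $B$ consists of
the slots.
\item $A$ consists of the $m_\lambda$ for positions with letter~$1$, and $B$
consists of the pairs $\{\ell_\lambda,r_\lambda\}$ for positions with letter~$0$.
\end{enumerate}
Call a linear order on $T$ \emph{good} if it obeys all these rules.

\begin{lemma}\label{lem:good}
The words have a common supersequence of length $K$ if and only if $T$ has a
good order.
\end{lemma}

\begin{proof}
In a good order, the small rules make every list monotone. All lists have the
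same ends, so after reversing the order if necessary, all are increasing.
By~(1), each $m_\lambda$ lies inside a slot. By~(2), this slot lies entirely
between $\ell_\lambda$ and $r_\lambda$. So the positions of each word occupy
strictly increasing slots, and by~(3), no slot receives both letters. Reading
the slots in order, and filling empty ones arbitrarily, gives a common
supersequence.

Conversely, given a common supersequence, put each $m_\lambda$ in the slot to
which $\lambda$ is matched. Put $\ell_\lambda$ in the preceding gap and
$r_\lambda$ in the following gap, with the $r$'s before the $\ell$'s in each
gap. This order is good.
\end{proof}

Number the rules $(A_1,B_1),\dots,(A_k,B_k)$. We define a poset $R$ of
height~$2$. For each $\tau\in\{1,\dots,k\}$, it has a minimal element
$a_{\tau,p}$ for each $p\in A_\tau$, and a minimal element $c_{\tau,J,p}$ for
each $J\in B_\tau$ and $p\in J$. We call these the \emph{copies} of $p$. Every
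$p\in T$ has a copy. The maximal elements of $R$ are the elements $p\in T$, each
above its own copies, and elements $b_{\tau,J}$ for $J\in B_\tau$, each above
the two elements $c_{\tau,J,p}$.

The following incomparable pairs of $R$ are \emph{required}: all pairs $(o,p)$
where $p\in T$ and $o$ is a copy of a different element of $T$, and all pairs
$(a_{\tau,p},b_{\tau,J})$ with the same $\tau$.

\begin{lemma}\label{lem:two}
If two linear extensions of $R$ together reverse all required pairs, then $T$
has a good order. Conversely, if $T$ has a good order, then there are two such
linear extensions which also reverse all pairs of distinct copies and all pairs
$(b_{\tau,J},p)$ with $p\in T$.
\end{lemma}

\begin{proof}
Let $L_1,L_2$ reverse the required pairs, and let $p,q\in T$ with $p<q$ in
$L_1$. Every copy of $p$ is below $q$ in $L_1$, so it is above $q$ in $L_2$. In
particular, $q<p$ in $L_2$, and by the same argument every copy of $q$ is above
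$p$ in $L_1$. Now suppose that $q<p<r$ in $L_1$, where $p\in A_\tau$ and
$J=\{q,r\}\in B_\tau$. Then
\[
a_{\tau,p}<p<c_{\tau,J,r}<b_{\tau,J}\text{ in }L_1,\qquad
a_{\tau,p}<p<c_{\tau,J,q}<b_{\tau,J}\text{ in }L_2,
\]
so a required pair is not reversed. Hence $L_1$ induces a good order on $T$.

Conversely, list $T$ in a good order. Insert the copies of each $p$ just before
$p$, and then insert each $b_{\tau,J}$ just after the later element of $J$. This
is $L_1$. Form $L_2$ in the same way from the reverse of the good order, listing
the copies of each element in the order opposite to $L_1$. All pairs of distinct
copies and all required pairs $(o,p)$ are reversed. So are the pairs
$(b_{\tau,J},p)$, since $b_{\tau,J}$ is above a copy of an element other than
$p$. Finally, if $p\in A_\tau$ and $J\in B_\tau$, then $p$ follows both elements
of $J$ in one of $L_1$ and $L_2$, and there $a_{\tau,p}>b_{\tau,J}$.
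\end{proof}

We write $+$ for the disjoint union of posets, and $U\oplus V$ for the poset
obtained by putting all of $U$ below all of $V$. By the formula for the
dimension of a lexicographic sum (see~\cite{Tro}), both operations preserve the
property of having dimension at most $h$, for any $h\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Fix $d\ge4$. Take disjoint standard examples $M_0,M_1,\dots,M_k$, each
isomorphic to $S_{d-2}$. Let $X$ be the set of all their minimal elements and
$Y$ the set of all their maximal elements. For $1\le\tau\le k$, let $U_\tau$ be
the antichain of the elements $a_{\tau,p}$, and let $V_\tau$ be the subposet of
$R$ formed by the elements $c_{\tau,J,p}$ and $b_{\tau,J}$. Regarding $T$ as an
antichain, put
\[
Q_\tau=U_\tau\oplus M_\tau\oplus V_\tau,\qquad
Q=(Q_1+\dots+Q_k)\oplus M_0\oplus T.
\]
The components of $V_\tau$ have three elements, so $\dim(Q)=d-2$. Also, every
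comparability of $R$ holds in $Q$.

The poset $P$ has the elements of $Q$ and four more elements
$x_1,x_2,y_1,y_2$. For $u,v\in Q$, we put $u<v$ in $P$ when $u<v$ in $Q$ and at
least one of the following holds:
\[
u\in X,\qquad v\in Y,\qquad u<v\text{ in }R.
\]
The remaining comparabilities are $x_1<y_2$ and $x_2<y_1$, together with $x_i<y$
and $x<y_i$ for all $x\in X$, $y\in Y$ and $i\in\{1,2\}$. Only elements of $X$
are below elements of $X$, and only elements of $Y$ are above elements of $Y$.
It follows that the relation is transitive. Note that $R$ is a subposet of $P$.

\begin{claim}
We have $\dim(P)\le d$ if and only if $T$ has a good order.
\end{claim}

Suppose that $L_1,\dots,L_d$ realize $P$. For each $\tau\in\{0,\dots,k\}$, the
set $M_\tau\cup\{x_1,x_2,y_1,y_2\}$ forms a standard example $S_d$. So each of
its diagonal pairs is reversed in exactly one extension, and each extension
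reverses exactly one of them. Let $L_1$ and $L_2$ reverse $(x_1,y_1)$ and
$(x_2,y_2)$. For a required pair $(u,v)$, some $M_\tau$ lies between $u$ and $v$
in $Q$. Each $L_i$ with $i\ge3$ reverses a diagonal pair $(x,y)$ of $M_\tau$,
and then $u<y<x<v$ in $L_i$. So $L_1$ and $L_2$ reverse all required pairs, and
Lemma~\ref{lem:two} gives a good order.

Conversely, given a good order, take $L_1$ and $L_2$ from the second part of
Lemma~\ref{lem:two}, and form the linear extensions
\begin{align*}
L_1'&:\quad X<x_2<y_1<L_1<x_1<y_2<Y,\\
L_2'&:\quad X<x_1<y_2<L_2<x_2<y_1<Y
\end{align*}
of $P$, where $X$ and $Y$ are listed consistently with $P$. Form $d-2$ more from
a realizer of $Q$, by adding $x_1,x_2$ at the bottom and $y_1,y_2$ at the top.
Suppose that $u<v$ in all $d$ extensions. We show that $u<v$ in $P$.

If $u=x_i$ or $v=y_i$, this can be read from $L_i'$. Otherwise, the last $d-2$
extensions show that $u,v\in Q$ and $u<v$ in $Q$. We are done if $u\in X$ or
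$v\in Y$. If neither holds, then $L_1'$ shows that $u,v\in R$. A pair $(u,v)$
with $u<v$ in $Q$ which is incomparable in $R$ is a required pair, a pair of
copies, or a pair $(b_{\tau,J},p)$. All of these are reversed by $L_1$ or $L_2$.
So $u<v$ in $R$, and the claim is proved.

\begin{claim}
The height of $P$ is at most $4$, and its cover graph has path-width $O(d)$.
\end{claim}

A chain has at most two elements in each of $X$, $R$ and $Y$. A chain containing
some $x_i$ or $y_i$ has at most three elements. A chain in $X\cup Y$ has at most
four. No element of $R$ is above an element of $M_\tau$ and below another
element of the same $M_\tau$. A chain meets at most two of the $M_\tau$, so if
it contains an element of $R$, it has at most two elements in $X\cup Y$. This
bounds the height.

Now delete from the cover graph the vertices $x_1,x_2,y_1,y_2,g_0,g_{2K+1}$, the
vertices of $M_0$, and the vertices of $M_\tau$ for the three large rules. These
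are $O(d)$ vertices. A relation $x<p$ with $x\in X\setminus M_0$ and $p\in T$ is
not a cover, since the minimal elements of $M_0$ lie in between. So every
remaining edge either joins an element of $T$ to one of its copies, or lies
within some $Q_\tau$.

For each list, take one bag for each three consecutive terms, in their natural
order. The bag contains these terms, unless deleted, and the posets $Q_\tau$ of
the two corresponding small rules. For a large rule $\tau$, add each
$a_{\tau,p}$ to one bag containing $p$. Each $J\in B_\tau$ lies within three
consecutive terms of a list, and we add $b_{\tau,J}$ and the two copies below it
to one such bag. Every bag has $O(d)$ vertices. Concatenating these sequences of
bags, and adding the deleted vertices to every bag, gives a path-decomposition
of width $O(d)$. This proves the claim.

The poset $P$ can be constructed in polynomial time, so the two claims and
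Lemma~\ref{lem:good} complete the proof.
\end{proof}

\end{document}
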